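\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bV}{\mathbf V}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
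\allowdisplaybreaks

\title{Sharp global error estimates of high-order fully decoupled schemes\\ for the Cahn--Hilliard--Navier--Stokes model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which of the fully decoupled BDF-$k$ schemes of Li, Zheng, Shen and Liu for the Cahn--Hilliard--Navier--Stokes system converge. On smooth bounded domains in two and three dimensions, the schemes with $k=1,2,3$ converge with order $k$ in strong norms, on the whole interval where the solution is regular. The schemes with $k=4,5$ are energy stable but not convergent. Both facts are special cases of a sharp criterion. If the pressure is extrapolated by a recursion with a parameter $a\in[0,1)$, where $a=0$ is the usual extrapolation, then for $1\le k\le6$ the scheme converges if and only if $a\ge2\cos(\pi/k)-1$, and in that case it has order $k$. A variant with the same elliptic solves attains any prescribed order. The analysis also proves the unconditional stability, on finite time intervals, of the classical second-order consistent splitting scheme for the Stokes equations.
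\end{abstract}

\section{Introduction}

Phase field models describe a mixture of two fluids by a smooth order parameter, and the Cahn--Hilliard--Navier--Stokes (CHNS) system is the basic example. One would like a time discretization of this system that is linear, retains a form of the energy law, and computes the phase function, the velocity and the pressure separately from problems with constant coefficients. The main obstacle to high order in such a scheme is the explicit treatment of the pressure.

For the Navier--Stokes equations, the consistent splitting method \cite{GS03,JL04} formally attains the full order of the underlying backward differentiation formula (BDF). Liu, Liu and Pego \cite{LLP07} proved stability at first order by means of a commutator estimate. Higher-order extrapolation of the pressure has been studied by normal modes in special geometries and by computation \cite{OID86,KIO91,JL04,LLP10}, but the stability of the classical second-order scheme in a general domain is still listed as open in \cite{SMW26}. Huang and Shen \cite{HS23,HS26} avoided this problem by changing the scheme. They expand at a shifted time $t^{n+\beta}$, and prove optimal error estimates of orders $2,3,4$ with $\beta=3,6,9$. These are the highest orders for which we know a convergence proof for a consistent splitting scheme with no-slip conditions.

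For the CHNS system, second-order error estimates are known for coupled schemes \cite{DWWW17}. The linear, fully decoupled schemes of \cite{LS22,KFL25} are analyzed there at first order. The starting point of this paper is the work of Li, Zheng, Shen and Liu \cite{LZSL}. They combine consistent splitting with the generalized scalar auxiliary variable (GSAV) approach \cite{HS22}, and obtain energy stable schemes of formal order $k=1,\dots,5$. Their main theorem is an error estimate for $k=1$, with a modified update of the auxiliary variable. They expect that the higher orders can be treated by similar arguments.

We show that the expected estimate is true for $k\le3$ and false for $k=4,5$, and we repair the schemes that fail. We embed the schemes in a family with a parameter $a\in[0,1)$. This parameter affects only the extrapolation of the pressure, and $a=0$ gives the schemes of \cite{LZSL}. Put
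\begin{equation}\label{ak}
a_k=2\cos\frac\pi k-1,
\end{equation}
so that $a_1,a_2<0$, $a_3=0$, $a_4\approx0.414$, $a_5\approx0.618$ and $a_6\approx0.732$. Our results hold in two and three dimensions.
\begin{itemize}
\item If $k\le6$ and $a\ge a_k$, the scheme converges with order $k$ in $\ell^\infty(H^2)\cap\ell^2(H^4)$ for the phase function, $\ell^\infty(H^1)\cap\ell^2(H^2)$ for the velocity and $\ell^2(H^1)$ for the pressure (Theorem \ref{thm:main}). This includes the unmodified schemes of \cite{LZSL} for $k=2$ and for the borderline case $k=3$.
\item If $k\le 6$ and $a<a_k$, the scheme is not convergent in any smooth domain. Starting errors smaller than any given power of the time step $\tau$ can produce velocity errors of size $\tau^{-1/4}$ in $H^1$ (Theorem \ref{thm:unstable}).
\item For every $k$ there is a linear, fully decoupled, energy stable scheme that converges with order $k$ (Theorem \ref{thm:any}).
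\item The classical BDF2 consistent splitting scheme for the Stokes equations is unconditionally stable on finite time intervals (Corollary \ref{cor:bdf2}).
\end{itemize}

The proofs do not use energy multipliers. We pass to generating functions in time, as in \cite{Lub91,KLL16}, and reduce the Stokes part to an equation for the boundary trace of the pressure. The key step, Lemma \ref{lem:K}, shows that the operator in this equation is an explicit function of the Laplace--Beltrami operator, up to a remainder that gains one full derivative uniformly in the spectral parameter. The explicit function is the half-space symbol of normal mode analysis. The gain of a full derivative is what makes the case $a=a_k$ accessible.

The rational function in our extrapolation is the quotient of the explicit and implicit polynomials of Rosales, Seibold, Shirokoff and Zhou \cite{RSSZ17}, whose parameter is $1-a$; see \cite{SSZ19} for an application to channel flow. The number $a_k$ is the value at which the right endpoint of their stability diagram equals $1/2$. Unlike them, we apply this function to the pressure alone and keep the BDF formula.

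Section 2 describes the problem and collects standard facts. Section 3 defines the schemes. Section 4 proves the error estimates, and Section 5 shows that the threshold is sharp. Section 6 treats arbitrary order.

\section{The problem description and preliminaries}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded connected domain with $C^\infty$ boundary $\Gamma$ and outer normal $\mathbf n$. On $\Omega\times(0,T]$ we consider
\begin{equation}\label{model}
\begin{aligned}
&\phi_t+\bu\cdot\nabla\phi=M\Delta\mu,\qquad \mu=-\lambda\Delta\phi+\lambda\gamma\phi+\lambda F'(\phi),\\
&\bu_t-\nu\Delta\bu+\nabla p=\cN(\phi,\mu,\bu):=\mu\nabla\phi-\bu\cdot\nabla\bu,\qquad\nabla\cdot\bu=0,
\end{aligned}
\end{equation}
with $\dn\phi=\dn\mu=0$ and $\bu=0$ on $\Gamma$. Here $M,\lambda,\nu,\epsilon>0$, $\gamma\ge0$, $G(\phi)=(1-\phi^2)^2/(4\epsilon^2)$ and $F(\phi)=G(\phi)-\gamma\phi^2/2$. The energy
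\[
E(\phi,\bu)=\int_\Omega\Big(\frac12|\bu|^2+\frac\lambda2|\nabla\phi|^2+\lambda G(\phi)\Big)\ge0
\]
satisfies $\frac{d}{dt}E=-M\|\nabla\mu\|^2-\nu\|\nabla\bu\|^2$. We fix $\kappa_0>0$ and put $r(t)=E(\phi(t),\bu(t))+\kappa_0$.

The norm of $H^s(\Omega)$ is $\|\cdot\|_s$, and $\|\cdot\|=\|\cdot\|_0$. Functions are complex valued when necessary. The constants $C,c>0$ are independent of the time step. Sobolev's inequalities give
\begin{equation}\label{prod}
\|fg\|_s\le C\|f\|_2\|g\|_s\quad(s=0,1,2),\qquad\|fg\|\le C\|f\|_1\|g\|_1,\qquad
\|\bv\cdot\nabla\bv\|\le C\|\bv\|_1^{3/2}\|\bv\|_2^{1/2}.
\end{equation}

\medskip\noindent\textbf{Difference operators.}
Let $\tau$ be the time step, $t^n=n\tau$ and $N=\lfloor T/\tau\rfloor$. Sequences are extended by zero to negative indices, and $(Sg)^n=g^{n-1}$. The BDF-$k$ operator and the extrapolation of order $k$ are
\[
D_k=\tau^{-1}\delta_k(S),\qquad\delta_k(\zeta)=\sum_{j=1}^k\frac{(1-\zeta)^j}{j},\qquad\bar g=\big(1-(1-S)^k\big)g .
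\]
For $k\le6$, strong zero-stability and $A(\theta)$-stability \cite[Section V.2]{HW96} state that
\begin{equation}\label{bdf}
|\delta_k(\zeta)|\ge c|1-\zeta|,\qquad|\arg\delta_k(\zeta)|\le\pi-\theta_k\qquad(|\zeta|\le1,\ \zeta\ne1),
\end{equation}
where one may take $\theta_1,\dots,\theta_6=90^\circ,90^\circ,86^\circ,73^\circ,51^\circ,17^\circ$. For a Hilbert space $X$, Taylor's formula gives
\begin{equation}\label{taylor}
\begin{aligned}
\tau\sum_{n=k}^N\|(1-S)^kg(t^n)\|_X^2&\le C\tau^{2k}\|g\|^2_{H^k(0,T;X)},\\
\tau\sum_{n=k}^N\|D_kg(t^n)-g_t(t^n)\|_X^2&\le C\tau^{2k}\|g\|^2_{H^{k+1}(0,T;X)}.
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Elliptic operators.}
Let $\Sigma=\{z:|z|\ge1,\ |\arg z|\le\pi-\theta_6\}$, and let $A_z=(z-\Delta)^{-1}$ with homogeneous Dirichlet conditions. The spectral theorem and elliptic regularity give
\begin{equation}\label{res}
|z|\,\|A_zf\|+|z|^{1/2}\|A_zf\|_1+\|A_zf\|_2\le C\|f\|\qquad(z\in\Sigma).
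\end{equation}
Let $L=(1-\Delta_\Gamma)^{1/2}$, with orthonormal eigenfunctions $e_j$ and eigenvalues $\ell_j\ge1$. We use $|g|_s=\|L^sg\|_{L^2(\Gamma)}$ as the norm of $H^s(\Gamma)$. For $z\in\Sigma$ and $\ell\ge1$ put $\ell_z=(z+\ell^2)^{1/2}$ and $L_z=(z+L^2)^{1/2}$, with principal square roots. Then
\begin{equation}\label{lz}
\Re\ell_z\ge c\,(\ell+|z|^{1/2}).
\end{equation}
Let $\cH$ denote harmonic extension from $\Gamma$, and let $\Lambda=\dn\cH$. The operator $\Lambda$ is elliptic of order one and its kernel consists of the constants \cite[Chapter 7]{Tay11}. Hence $|g|_s\le C|\Lambda g|_{s-1}$ whenever $\int_\Gamma g=0$.

\medskip\noindent\textbf{The Stokes pressure.}
Let $\cQ$ be the $L^2$-orthogonal projection onto gradients. It is also bounded on $H^1$. Following \cite{LLP07}, for $\bv\in H^2\cap H^1_0$ define $p_s(\bv)$ by
\[
\nabla p_s(\bv)=-\cQ\,\nabla\times\nabla\times\bv=\cQ(\Delta\bv-\nabla\nabla\cdot\bv),\qquad\int_\Gamma p_s(\bv)=0 .
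\]
On $\Gamma$ we have $\partial_jv_i=n_j\dn v_i$. Integration by parts therefore gives $(\nabla p_s(\bv),\nabla q)=\int_\Gamma\dn\bv\cdot\nabla_\Gamma q$ for smooth $q$. Thus $p_s(\bv)=\cH\cS\bv$, where the trace $\cS\bv$ satisfies
\begin{equation}\label{S}
\Lambda\cS\bv=\nabla_\Gamma^*\dn\bv,\qquad|\cS\bv|_s\le C|\dn\bv|_s\quad(s\ge0).
\end{equation}
Here $\nabla^*_\Gamma$ is the adjoint of the tangential gradient, regarded as a map into vector fields with $d$ Cartesian components.

\section{The CS-GSAV schemes}

Fix $k\ge1$ and $a\in[0,1)$, and put $k'=\max\{k,2\}$. For $0\le j<k$ we are given starting values
\[
\tilde\phi^j=\phi^j\in H^2\ \text{ with }\dn\phi^j=0,\qquad\tilde\bu^j=\bu^j\in H^2\cap H_0^1,\qquad\mu^j\in H^2,\qquad p^j,\,p_*^j\in H^1,
\]
and we set $R^{k-1}=E(\phi^{k-1},\bu^{k-1})+\kappa_0$. For $n\ge k$, we first predict the pressure by
\begin{equation}\label{filter}
p_*^n=\bar p^n+\sum_{j=1}^k\binom kj(-a)^j\big(p^{n-j}-p_*^{n-j}\big).
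\end{equation}
Next we solve, with $\dn\tilde\phi^n=\dn\tilde\mu^n=0$ and $\tilde\bu^n=0$ on $\Gamma$,
\begin{align}
&D_k\tilde\phi^n+\bar\bu^n\cdot\nabla\bar\phi^n=M\Delta\tilde\mu^n,\qquad
\tilde\mu^n=-\lambda\Delta\tilde\phi^n+\lambda\gamma\tilde\phi^n+\lambda F'(\bar\phi^n),\label{sch1}\\
&D_k\tilde\bu^n-\nu\Delta\tilde\bu^n+\nabla p_*^n=\cN(\bar\phi^n,\bar\mu^n,\bar\bu^n).\label{sch2}
\end{align}
With $\cD^n=M\|\nabla\tilde\mu^n\|^2+\nu\|\nabla\bar\bu^n\|^2$, we then set
\begin{align}
&\xi^n=\frac{R^{n-1}}{E(\tilde\phi^n,\tilde\bu^n)+\kappa_0+\tau\cD^n},\qquad\eta^n=1-(1-\xi^n)^{k'},\label{sch3}\\
&(\phi^n,\mu^n,\bu^n)=\eta^n(\tilde\phi^n,\tilde\mu^n,\tilde\bu^n),\label{sch4}\\
&\nabla p^n=\cQ\,\cN(\phi^n,\mu^n,\bu^n)+\nu\nabla p_s(\tilde\bu^n),\label{sch5}\\
&R^n=\min\{R^{n-1},\,E(\phi^n,\bu^n)+\kappa_0\}.\label{sch6}
\end{align}
Equation \eqref{sch5} is a single Poisson problem with Neumann data. For $a=0$ we have $p_*^n=\bar p^n$, and \eqref{sch1}--\eqref{sch6} is the scheme of \cite{LZSL}, with their intermediate variable $\tilde R^n$ eliminated. Taking $a>0$ costs no additional solve.

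Recursion \eqref{filter} says that
\begin{equation}\label{filter2}
(1-aS)^k(p-p_*)^n=(1-S)^kp^n\qquad(n\ge k).
\end{equation}
Accordingly we define
\[
w(\zeta)=\frac{1-\zeta}{1-a\zeta},\qquad b(\zeta)=w(\zeta)^k,\qquad\cB=1-b(S).
\]
The operator $\cB$ is a convolution with a summable kernel. Since $b(0)=1$, the value $(\cB g)^n$ involves only $g^j$ with $j<n$.

The energy stability proved in \cite[Theorem 3.1]{LZSL} does not depend on how the pressure is predicted. We recall the short argument.

\begin{proposition}\label{prop:energy}
For every $\tau>0$ and $n\ge k$,
\[
\kappa_0\le R^n\le R^{n-1},\qquad0<\xi^n\le R^{k-1}/\kappa_0,\qquad\|\bu^n\|^2+\|\phi^n\|_1^2\le C,
\]
where $C$ depends on the starting values only through $R^{k-1}$.
\end{proposition}

\begin{proof}
The first two statements follow from \eqref{sch3}, \eqref{sch6} and $E\ge0$. They imply $|\eta^n|^2\le C\xi^n$. Since $\|\tilde\bu^n\|^2+\|\tilde\phi^n\|_1^2\le C(E(\tilde\phi^n,\tilde\bu^n)+\kappa_0)\le CR^{n-1}/\xi^n$, the last statement follows from \eqref{sch4}.
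\end{proof}

\section{Error estimates}

Write $e_\phi^n=\phi^n-\phi(t^n)$ and $\tilde e_\phi^n=\tilde\phi^n-\phi(t^n)$, and likewise for the other variables.

\begin{theorem}\label{thm:main}
Let $1\le k\le6$, $a\in[0,1)$ and $a\ge a_k$. Put $\sigma=0$ if $a>a_k$, and $\sigma=1$ if $a=a_k$. Suppose that the solution of \eqref{model} satisfies
\begin{equation}\label{reg}
\begin{gathered}
\phi\in H^{k+1}(0,T;L^2)\cap H^k(0,T;H^4),\qquad p\in H^k(0,T;H^{1+\sigma}),\\
\bu\in H^{k+1}(0,T;H^\sigma)\cap H^k(0,T;H^2),
\end{gathered}
\end{equation}
and that the starting values satisfy
\begin{equation}\label{start}
\|e_\phi^j\|_2+\|e_\bu^j\|_2+\tau\big(\|e_\mu^j\|_2+\|\nabla e_p^j\|_\sigma+\|\nabla(p^j-p_*^j)\|_\sigma\big)\le C\tau^{k+1/2}.
\end{equation}
Then there are $\tau_0>0$ and $C$ such that for $\tau\le\tau_0$ the scheme \eqref{filter}--\eqref{sch6} satisfies
\begin{equation}\label{main}
\begin{aligned}
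&\max_{k\le n\le N}\Big(\|e_\phi^n\|_2^2+\|e_\bu^n\|_1^2+|R^n-r(t^n)|^2\Big)\\
&\qquad+\tau\sum_{n=k}^N\Big(\|e_\phi^n\|_4^2+\|e_\mu^n\|_2^2+\|e_\bu^n\|_2^2+\|\nabla e_p^n\|^2\Big)\le C\tau^{2k}.
\end{aligned}
\end{equation}
In particular, \eqref{main} holds for the schemes of \cite{LZSL} with $k=1,2,3$.
\end{theorem}

\begin{rem}
Condition \eqref{reg} implies $\mu\in H^k(0,T;H^2)$. For $k=1$, it follows by elliptic regularity from the assumptions on the solution in \cite[Theorem 4.1]{LZSL}. The update \eqref{sch6} is used without modification. Condition \eqref{start} holds, for example, for exact starting values with $p_*^j=p^j$.
\end{rem}

The proof rests on four lemmas. The first describes the Stokes pressure, the second is a resolvent estimate, the third locates the zeros of a scalar symbol, and the fourth combines them into a linear stability estimate.

\subsection{The boundary operator of the pressure}

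For $z\in\Sigma$ define $K_z$ on $H^{1/2}(\Gamma)$ by $K_zg=-\cS A_z\nabla\cH g$.

\begin{lemma}\label{lem:K}
Uniformly for $z\in\Sigma$, we have $K_z=L(L+L_z)^{-1}+\cR_z$ with
\begin{equation}\label{Rz}
|\cR_zg|_{3/2}+|z|^{1/6}|\cR_zg|_{1/2}\le C|g|_{1/2}.
\end{equation}
Moreover,
\begin{equation}\label{data}
|\cS A_z\bff|_{s+1/2}\le C\|\bff\|_s\qquad(s=0,1).
\end{equation}
\end{lemma}

\begin{proof}
Use normal coordinates in a collar of $\Gamma$, with $y$ the distance to $\Gamma$, so that $\dn=-\partial_y$. Let $\chi(y)$ be a smooth cutoff supported in the collar and equal to one near $y=0$. Put $\mathbf N=-\nabla y$ and
\[
X_i=\chi\,(\partial_i-N_i\,\mathbf N\cdot\nabla),\qquad1\le i\le d.
\]
These smooth vector fields are tangent to $\Gamma$, and on $\Gamma$ they are the components of $\nabla_\Gamma$.

\emph{Step 1: proof of \eqref{data}.} For $s=0$, use \eqref{res}, \eqref{S} and the trace theorem. For $s=1$, the function $\bw=A_z\bff$ lies in $H^3$. Each $X_i\bw$ vanishes on $\Gamma$, and $(z-\Delta)X_i\bw=X_i\bff-[\Delta,X_i]\bw$. By \eqref{res}, $\|X_i\bw\|_2\le C\|\bff\|_1$. The commutator $[\mathbf N\cdot\nabla,X_i]$ has order one, so $|\dn\bw|_{3/2}\le C\|\bff\|_1$. Now apply \eqref{S}.

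\emph{Step 2: two approximate solutions.} By density we may assume that $g=\sum g_je_j$ is a finite sum. Below, $O_X$ denotes a term whose norm in $X$ is at most $C|g|_{1/2}$, uniformly in $z$.

In the collar, $\Delta=\partial_y^2-L^2+yP_2+P_1$, where $P_2$ is a tangential differential operator of order two and $P_1$ has order one, both with smooth coefficients. Suppose that $U(y)=\sum\vartheta_j(y)g_je_j$ with
\begin{equation}\label{profile}
|\vartheta_j'|+\ell_j|\vartheta_j|+y\ell_j^2|\vartheta_j|\le C\ell_je^{-cy\ell_j}.
\end{equation}
Then $\int_0^\infty(|\partial_yU|_0^2+|U|_1^2+y^2|U|_2^2)\,dy\le C|g|_{1/2}^2$, and therefore
\begin{equation}\label{freeze}
\Delta(\chi U)=\chi\,(\partial_y^2-L^2)U+O_{L^2}.
\end{equation}

The function $U_0=e^{-yL}g$ satisfies \eqref{profile}, so $\Delta(\chi U_0)=O_{L^2}$. Since $\chi U_0=g$ on $\Gamma$, elliptic regularity and the trace theorem give
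\begin{equation}\label{harm}
\cH g=\chi U_0+O_{H^2},\qquad|(\Lambda-L)g|_{1/2}\le C|g|_{1/2}.
\end{equation}
The second bound extends to all of $H^{1/2}(\Gamma)$.

Next let $U_1=z^{-1}(e^{-yL}-e^{-yL_z})L^2g$. It satisfies
\begin{equation}\label{U1}
(z+L^2-\partial_y^2)U_1=L^2U_0,\qquad U_1(0)=0,\qquad\partial_yU_1(0)=L^2(L+L_z)^{-1}g.
\end{equation}
Its profiles, with $\ell=\ell_j$, are
\[
\vartheta(y)=\frac{\ell^2}{\ell+\ell_z}\int_0^ye^{-(y-t)\ell_z-t\ell}\,dt,\qquad
\vartheta'=\frac{\ell^2e^{-y\ell_z}}{\ell+\ell_z}-\ell\vartheta.
\]
By \eqref{lz}, $|\vartheta|\le C\ell ye^{-cy\ell}$. Hence \eqref{profile}, with a smaller $c$, and \eqref{freeze} hold for $U_1$ as well.

\emph{Step 3: the gain of one derivative.} Put $P=\cH g$, $\bw=A_z\nabla P$ and $W=\sum_iX_iw_i$. Then $\bw=O_{H^2}$ by \eqref{res}, and $W=0$ on $\Gamma$. Since $P$ is harmonic and the normal lines are straight, $\sum_iX_i\partial_iP=-\chi\partial_y^2P$. Using \eqref{harm}, we obtain
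\[
(z-\Delta)W=-\chi\partial_y^2P-\sum_i[\Delta,X_i]w_i=-\chi L^2U_0+O_{L^2}.
\]
In the last step, the terms in which $\chi$ is differentiated and the term $(\chi^2-\chi)L^2U_0$ are $O_{L^2}$, because they are supported away from $y=0$.

By \eqref{freeze} and \eqref{U1}, $(z-\Delta)(W+\chi U_1)=O_{L^2}$. As $W+\chi U_1$ vanishes on $\Gamma$, \eqref{res} shows that it is $O_{H^2}$. Therefore
\[
\dn W=L^2(L+L_z)^{-1}g+O_{H^{1/2}(\Gamma)}.
\]
On $\Gamma$, the sum $\nabla_\Gamma^*\dn\bw+\dn W$ is a combination of first derivatives of $\bw$ with smooth coefficients, so it is $O_{H^{1/2}(\Gamma)}$. By \eqref{S},
\[
\Lambda K_zg=-\nabla_\Gamma^*\dn\bw=L^2(L+L_z)^{-1}g+O_{H^{1/2}(\Gamma)}.
\]
By \eqref{data}, $K_zg=O_{H^{1/2}(\Gamma)}$. The second bound in \eqref{harm} thus allows us to replace $\Lambda$ by $L$ on the left. This proves $|\cR_zg|_{3/2}\le C|g|_{1/2}$.

\emph{Step 4: decay in $z$.} By \eqref{S}, the multiplicative trace inequality and \eqref{res},
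\[
|K_zg|_0\le C|\dn\bw|_0\le C\|\bw\|_1^{1/2}\|\bw\|_2^{1/2}\le C|z|^{-1/4}|g|_{1/2}.
\]
By \eqref{lz} the same bound holds for $|L(L+L_z)^{-1}g|_0$, and hence for $|\cR_zg|_0$. Interpolation between $|\cdot|_0$ and $|\cdot|_{3/2}$ completes the proof of \eqref{Rz}.
\end{proof}

\begin{lemma}\label{lem:res}
For every $C_*\ge1$ there are $z_0,\varepsilon_0,C>0$ with the following property. Let $z\in\Sigma$, $|z|\ge z_0$, $|\beta|\le C_*$ and $0\le\varepsilon\le\varepsilon_0$. Suppose that $\varphi(\ell)=1-\beta\ell/(\ell+\ell_z)$ satisfies
\[
\inf_{\ell\ge1}|\varphi(\ell)|>0,\qquad|\varphi(\ell)|^{-1}\le C_*(1+\varepsilon\ell)\quad(\ell\ge1).
\]
Then for every $\bff\in L^2$ the equation
\begin{equation}\label{resprob}
z\bv-\Delta\bv+\beta\nabla p_s(\bv)=\bff
\end{equation}
has a unique solution $\bv\in H^2\cap H^1_0$, and
\[
|z|\,\|\bv\|+\|\bv\|_2\le C\big(\|\bff\|+\varepsilon\|\bff\|_1\big).
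\]
If $\varepsilon>0$, the estimate is asserted for $\bff\in H^1$. If $\varepsilon=0$, the last term is omitted.
\end{lemma}

\begin{proof}
With $g=\cS\bv$, equation \eqref{resprob} is equivalent to
\[
\bv=A_z(\bff-\beta\nabla\cH g),\qquad\big(\varphi(L)-\beta\cR_z\big)g=(I-\beta K_z)g=\cS A_z\bff .
\]
The operator $\varphi(L)$ is invertible on $H^{1/2}(\Gamma)$, and $|\varphi(L)^{-1}h|_{1/2}\le C_*(|h|_{1/2}+\varepsilon|h|_{3/2})$. By \eqref{Rz}, the norm of $\beta\varphi(L)^{-1}\cR_z$ on $H^{1/2}(\Gamma)$ is at most $CC_*^2(|z|^{-1/6}+\varepsilon)$. This is at most $1/2$ for suitable $z_0$ and $\varepsilon_0$. So there is a unique solution $g$, and $|g|_{1/2}\le C(\|\bff\|+\varepsilon\|\bff\|_1)$ by \eqref{data}. The estimate for $\bv$ follows from \eqref{res}.
\end{proof}

\subsection{The scalar symbol}

For $s\ge0$ and $|\zeta|\le1$ put
\begin{equation}\label{Phi}
Z=\big(1+s\delta_k(\zeta)\big)^{1/2},\qquad\Phi(s,\zeta)=\frac{Z+b(\zeta)}{Z+1}.
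\end{equation}
We shall apply Lemma \ref{lem:res} with
\begin{equation}\label{param}
z=\frac{\delta_k(\zeta)}{\nu\tau},\qquad\beta=1-b(\zeta),\qquad\text{for which}\qquad\varphi(\ell)=\Phi\Big(\frac1{\nu\tau\ell^2},\zeta\Big).
\end{equation}

\begin{lemma}\label{lem:symbol}
Let $1\le k\le6$ and $a\in[0,1)$. The following bounds are uniform in $s\ge0$.
\begin{itemize}
\item[(i)] If $a>a_k$, then $|\Phi|\ge c$ for $|\zeta|\le1$.
\item[(ii)] If $a=a_k$, then $|\Phi|\ge c\min\{1,\,s+1-|\zeta|\}$ for $|\zeta|\le1$.
\item[(iii)] If $a<a_k$, there is $r_*\in(0,1)$ such that $|\Phi|$ is bounded below by a positive constant on each disc $|\zeta|\le r_1$ with $r_1<r_*$, and $\Phi$ has zeros $(s,\zeta)$ with $s>0$ and $|\zeta|$ arbitrarily close to $r_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\delta=\delta_k(\zeta)$. By \eqref{bdf}, $\Re Z>0$ and $|Z|^2\ge c(1+s|\delta|)$. If $|b|\le|Z|/2$, then $|\Phi|\ge c$. This covers all $\zeta$ near $1$ and, for the other $\zeta$, all large $s$. It remains to consider a compact set of pairs $(s,\zeta)$ with $\zeta\ne1$. Since $1/w=a+(1-a)/(1-\zeta)$,
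\begin{equation}\label{mobius}
2\Re\frac1w=1+a+(1-a)\frac{1-|\zeta|^2}{|1-\zeta|^2},\qquad\Im\frac1w=(1-a)\frac{\Im\zeta}{|1-\zeta|^2}.
\end{equation}

If $a<a_k$, then \eqref{mobius} shows that the point with $w(\zeta)=e^{i\pi/k}$ lies in the open unit disc, and $\Phi(0,\zeta)=0$ there. Also $\Phi(s,0)=1$. Hence the minimum $r_*$ of $|\zeta|$ over the compact set of zeros lies in $(0,1)$. Hurwitz's theorem, applied to the analytic functions $\Phi(s,\cdot)$, gives zeros with $s>0$ near a minimizing zero. This proves (iii).

Now let $a\ge a_k$. By symmetry we may assume $\Im\zeta\le0$. Then $\vartheta:=\arg w\in[0,\pi/2)$ by \eqref{mobius}.

\emph{Step 1: $\Im\delta\ge0$.} A computation gives $\Im\delta_k(e^{-i\theta})=\sin\theta\;\Pi_k(1-\cos\theta)$, where
\[
\begin{gathered}
\Pi_1=1,\qquad\Pi_2=1+x,\qquad\Pi_3=1+\tfrac13x+\tfrac43x^2,\qquad\Pi_4=1+\tfrac13x-\tfrac23x^2+2x^3,\\
\Pi_5=1+\tfrac13x+\tfrac2{15}x^2-\tfrac{14}5x^3+\tfrac{16}5x^4,\qquad
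\Pi_6=1+\tfrac13x+\tfrac2{15}x^2+\tfrac65x^3-\tfrac{112}{15}x^4+\tfrac{16}3x^5.
\end{gathered}
\]
These polynomials are positive for $x\ge0$. Indeed, on this range the last two terms of $\Pi_4$ and of $\Pi_5$ have sum greater than $-0.2$, and the last three terms of $\Pi_6$ have sum greater than $-0.94$. The harmonic function $\Im\delta_k$ vanishes on the real axis, so it is nonnegative on the lower half disc by the maximum principle.

It follows that $\arg Z\in[0,\pi/2)$. Since $0\le k\vartheta<3\pi$, a zero of $\Phi$ must satisfy
\begin{equation}\label{zero}
|Z|=|w|^k,\qquad k\vartheta=\pi+\arg Z.
\end{equation}
This is impossible for $k\le2$. From now on $k\ge3$, and $\vartheta\ge\pi/k$ at any zero.

\emph{Step 2: if $\vartheta\ge\pi/k$, then}
\begin{equation}\label{angle}
0\le\arg\delta<\frac\pi2+\frac\pi k.
\end{equation}
For $k=3,4$ this follows from \eqref{bdf}. Let $k=5,6$. We have $\Re\frac1{1-\zeta}\ge\frac12$, and by \eqref{mobius} and $a\ge a_k$,
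\[
\Big|\Im\frac1{1-\zeta}\Big|=\frac{\tan\vartheta}{1-a}\Re\frac1w\ge\frac{1+a}{2(1-a)}\tan\frac\pi k\ge\frac12\cot\frac\pi{2k}.
\]
Hence $x:=|1-\zeta|\le2\sin\frac\pi{2k}<\frac23$. Since $\delta$ is a partial sum of the series for $-\log\zeta$,
\[
|\delta+\log\zeta|\le\frac{x^6}{6(1-x)}\le\frac x{10},\qquad|\log\zeta|\ge\log(1+x)\ge\frac x2 .
\]
As $\Re(-\log\zeta)\ge0$, we get $\arg\delta\le\frac\pi2+\arcsin\frac15$, which proves \eqref{angle}.

\emph{Step 3: a separating function.} Put $c_k=\tan(\pi/k)$ and
\[
J_1=\log|Z|+c_k\arg Z,\qquad J_2=-\log|w|-c_k\Big(\vartheta-\frac\pi k\Big).
\]
By \eqref{zero}, $J_1+kJ_2=0$ at a zero of $\Phi$. We have
\begin{equation}\label{J1}
J_1=\frac12\int_0^s\Re\frac{(1-ic_k)\,\delta}{1+t\delta}\,dt .
\end{equation}
The argument of $\delta/(1+t\delta)$ lies in $[0,\arg\delta]$, and that of $1-ic_k$ is $-\pi/k$. So the integrand is positive whenever \eqref{angle} holds. Next, concavity gives $\log\cos\vartheta\le\log\cos\frac\pi k-c_k(\vartheta-\frac\pi k)$. Together with \eqref{mobius}, this yields
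\begin{equation}\label{J2}
J_2\ge\log\frac{2\cos\vartheta}{(1+a_k)|w|}=\log\Big(\frac{1+a}{1+a_k}+\frac{1-a}{1+a_k}\cdot\frac{1-|\zeta|^2}{|1-\zeta|^2}\Big)\ge0 .
\end{equation}
A zero of $\Phi$ therefore requires $a=a_k$, $s=0$ and $|\zeta|=1$. This proves (i).

If $a=a_k$, then by \eqref{zero} the only zero with $\Im\zeta\le0$ has $s=0$ and $w=e^{i\pi/k}$. Near this zero \eqref{angle} still holds, by continuity. Thus \eqref{J1} and \eqref{J2} give $J_1+kJ_2\ge c(s+1-|\zeta|)$ there. On the other hand, near this zero,
\[
J_1+kJ_2=\Re\big[(1-ic_k)\log(-Z/w^k)\big]\le C|Z+w^k|\le C|\Phi| .
\]
This proves (ii).
\end{proof}

\subsection{Linear stability}

For $\omega>0$ and a final index $m$, define
\[
[g]_s^2=\tau\sum_{n=0}^me^{-2\omega t^n}\|g^n\|_s^2,\qquad[g]_{\infty,s}=\max_{n\le m}e^{-\omega t^n}\|g^n\|_s .
\]
Convolutions with summable kernels, such as $\cB$ and $(1-aS)^{-k}$, are bounded in $[\cdot]_s$ uniformly in $\omega$, $\tau$ and $m$. Let $\mathcal A=M\lambda(\Delta^2-\gamma\Delta)$, with domain $\{\psi\in H^4:\dn\psi=\dn\Delta\psi=0\}$. This operator is self-adjoint and nonnegative.

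\begin{lemma}\label{lem:linear}
Let $k,a,\sigma$ be as in Theorem \ref{thm:main}. There are $\omega_0\ge1$ and $C$, independent of $\omega$, $\tau$ and $m$, such that the following holds when $\omega\ge\omega_0$ and $\omega\tau\le1$. Let $\bv^n\in H^2\cap H_0^1$, $\psi^n\in D(\mathcal A)$, $\bff^n$ and $f^n$ vanish for $n<k$, and suppose that for $k\le n\le m$
\begin{align}
D_k\bv^n-\nu\Delta\bv^n+\nu\big(\cB\nabla p_s(\bv)\big)^n&=\bff^n,\label{lin1}\\
D_k\psi^n+\mathcal A\psi^n&=f^n.\label{lin2}
\end{align}
Then
\begin{align}
\omega[\bv]_0+[\bv]_2+[\bv]_{\infty,1}&\le C\big([\bff]_0+\sigma\omega^{-1/2}[\bff]_\sigma\big),\label{st1}\\
\omega[\psi]_0+[\psi]_4+[\psi]_{\infty,2}&\le C[f]_0 .\label{st2}
\end{align}
\end{lemma}

\begin{proof}
Let $|\zeta|\le e^{-\omega\tau}$, so that $1-|\zeta|\ge\omega\tau/2$, and define $z$ and $\beta$ by \eqref{param}. By \eqref{bdf}, $|z|\ge c|1-\zeta|/\tau\ge c\omega$, and $z\in\Sigma$ for large $\omega$. If $\sigma=0$, then $|\varphi(\ell)|\ge c$ by Lemma \ref{lem:symbol}(i). If $\sigma=1$, then Lemma \ref{lem:symbol}(ii) gives $|\varphi(\ell)|\ge c\omega\tau$ and also
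\[
|\varphi(\ell)|\ge c\min\Big\{1,\ \frac1{\nu\tau\ell^2}+\frac{\omega\tau}2\Big\}\ge c\min\Big\{1,\frac{\omega^{1/2}}\ell\Big\}.
\]
For large $\omega_0$, Lemma \ref{lem:res} thus applies with $\varepsilon=\sigma\omega^{-1/2}$ on the whole disc $|\zeta|\le e^{-\omega\tau}$.

Let $\hat\bff(\zeta)=\sum_{n\le m}\bff^n\zeta^n$, and let $\hat\bv(\zeta)$ solve \eqref{resprob} with right-hand side $\hat\bff/\nu$. The operator in \eqref{resprob} is invertible and analytic in $\zeta$, so $\hat\bv$ is analytic in a neighborhood of the disc. Its Taylor coefficients satisfy \eqref{lin1}. This recursion is uniquely solvable step by step, so the coefficients equal $\bv^n$ for $n\le m$. Parseval's identity on $|\zeta|=e^{-\omega\tau}$ now bounds $\omega[\bv]_0+[D_1\bv]_0+[\bv]_2$ by the right-hand side of \eqref{st1}.

Summing $\|\nabla\bv^j\|^2-\|\nabla\bv^{j-1}\|^2\le2\tau\|D_1\bv^j\|\,\|\Delta\bv^j\|$ over $j\le n$ gives $[\bv]_{\infty,1}^2\le C[D_1\bv]_0[\bv]_2$. This proves \eqref{st1}.

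For \eqref{st2}, repeat the argument with the bound $|z|\,\|\psi\|+\|\psi\|_4\le C\|(z+\mathcal A)\psi\|$, valid for $z\in\Sigma$, and with $[\psi]_{\infty,2}^2\le C[D_1\psi]_0[\psi]_4$.
\end{proof}

\begin{corollary}\label{cor:bdf2}
Let $\bu^0,\bu^1\in H^2\cap H_0^1$, and consider the classical scheme
\[
\frac{3\bu^n-4\bu^{n-1}+\bu^{n-2}}{2\tau}-\nu\Delta\bu^n+\nabla(2p^{n-1}-p^{n-2})=0\quad(n\ge2),\qquad p^n=\nu p_s(\bu^n)\quad(n\ge0),
\]
with $\bu^n=0$ on $\Gamma$. There is $C=C(\Omega,\nu,T)$ such that for every $\tau>0$
\[
\max_{n\le N}\|\nabla\bu^n\|^2+\tau\sum_{n=0}^N\big(\|\Delta\bu^n\|^2+\|\nabla p^n\|^2\big)\le C\sum_{j=0}^1\big(\|\nabla\bu^j\|^2+\tau\|\Delta\bu^j\|^2\big).
\]
\end{corollary}

\begin{proof}
Let $\bw$ be the BDF2 solution of the heat equation with the same starting and boundary values. Testing with $-\Delta\bw^n$ gives the asserted velocity bounds for $\bw$, by the usual BDF2 energy identity. The difference $\bu-\bw$ solves \eqref{lin1} with $k=2$, $a=0$ and $\bff^n=-\nu(\cB\nabla p_s(\bw))^n$ for $n\ge2$. If $\tau\le1/\omega_0$, apply \eqref{st1} with $\omega=\omega_0$. Otherwise there are at most $\omega_0T$ steps, and it suffices to test each step with $-\Delta\bu^n$. Finally, $\|\nabla p^n\|\le C\|\Delta\bu^n\|$.
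\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Put $\bv^n=\tilde e_\bu^n$ and $\psi^n=\tilde e_\phi^n$ for $n\ge k$, and set both to zero for $n<k$. We have $\dn F'(\bar\phi^n)=0$. Hence \eqref{sch1} and elliptic regularity give $\tilde\phi^n\in D(\mathcal A)$ for $n\ge k$. The same is true of $\phi(t^n)$, so $\psi^n\in D(\mathcal A)$.

We prove by induction that for $k\le n\le N$
\begin{equation}\label{hyp}
\|\bv^n\|_2+\|\psi^n\|_4\le1,\qquad|1-\xi^n|\le C_0\tau,
\end{equation}
where $C_0\ge1$ will be chosen below. We require $C_0^{k'}\tau\le1$, so that
\[
\cE:=\tau^k+(C_0\tau)^{k'}\le2\tau .
\]
Fix $m$ with $k\le m\le N$ and assume \eqref{hyp} for $k\le n<m$. In Steps 1 and 2, the constants $C$ do not depend on $C_0$, $\omega$ or $m$.

\medskip\noindent\textbf{Step 1: the error equations.}
Put $h=(1-aS)^k(p-p_*)-(1-S)^ke_p$. For $n\ge k$, \eqref{filter2} gives $h^n=(1-S)^kp(t^n)$. For $n<k$, \eqref{start} gives $\|\nabla h^n\|_\sigma\le C\tau^{k-1/2}$. Thus, by \eqref{taylor},
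\begin{equation}\label{pstar}
p_*^n-p(t^n)=(\cB e_p)^n-\big((1-aS)^{-k}h\big)^n,\qquad[\nabla h]_\sigma\le C\tau^k .
\end{equation}
Write $\cN(t)=\cN(\phi(t),\mu(t),\bu(t))$. For $n\ge k$ put
\[
\begin{gathered}
\bg_1^n=\cN(\bar\phi^n,\bar\mu^n,\bar\bu^n)-\cN(t^n),\qquad\bg_2^n=\cN(\phi^n,\mu^n,\bu^n)-\cN(t^n),\\
g_3^n=F'(\bar\phi^n)-F'(\phi(t^n)),\qquad g_4^n=\bar\bu^n\cdot\nabla\bar\phi^n-(\bu\cdot\nabla\phi)(t^n),
\end{gathered}
\]
and set these sequences to zero for $n<k$. The exact solution satisfies $\nabla p=\cQ\cN+\nu\nabla p_s(\bu)$. Therefore, for $n\ge k$,
\begin{equation}\label{epmu}
\nabla e_p^n=\nu\nabla p_s(\bv^n)+\cQ\bg_2^n,\qquad\tilde e_\mu^n=\lambda(\gamma-\Delta)\psi^n+\lambda g_3^n .
\end{equation}
Subtracting \eqref{model} from \eqref{sch1} and \eqref{sch2}, we obtain \eqref{lin1} and \eqref{lin2} with
\begin{equation}\label{rhs}
\bff=\bg_1-\cB\cQ\bg_2+\mathbf d_\bu,\qquad f=M\lambda\Delta g_3-g_4+d_\phi .
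\end{equation}
The defects $\mathbf d_\bu$ and $d_\phi$, which we set to zero for $n<k$, consist of the following terms:
\begin{itemize}
\item the truncation errors $\bu_t(t^n)-D_k\bu(t^n)$ and $\phi_t(t^n)-D_k\phi(t^n)$;
\item the term $(1-aS)^{-k}\nabla h$ from \eqref{pstar};
\item $-D_k$ applied to the starting errors of $\bu$ and $\phi$, and $-\cB\nabla$ applied to the starting errors of $p$.
\end{itemize}
By \eqref{taylor}, \eqref{start} and \eqref{pstar},
\begin{equation}\label{defect}
[\mathbf d_\bu]_\sigma+[d_\phi]_0\le C\tau^k .
\end{equation}

\medskip\noindent\textbf{Step 2: the nonlinear terms.}
For $k\le n<m$ we have $|1-\eta^n|\le(C_0\tau)^{k'}\le1$. By \eqref{hyp} and \eqref{start}, the functions $\phi^n$, $\bu^n$ for $n<m$, and $\bar\phi^n$, $\bar\bu^n$ for $k\le n\le m$, are bounded in $H^2$. By \eqref{epmu}, so is $\tilde\mu^n$ for $k\le n<m$. Thus \eqref{sch4} gives
\begin{equation}\label{tilde}
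\|e_\bu^n-\bv^n\|_2+\|e_\phi^n-\psi^n\|_4+\|e_\mu^n-\tilde e_\mu^n\|_2\le C(C_0\tau)^{k'}\qquad(k\le n<m).
\end{equation}
On bounded subsets of $H^2$, \eqref{prod} shows that $F'$ is Lipschitz in $H^2$ and that, for $s=0,1$,
\begin{equation}\label{lip}
\|\cN(\phi_1,\mu_1,\bu_1)-\cN(\phi_2,\mu_2,\bu_2)\|_s\le C\big(\|\phi_1-\phi_2\|_{s+1}+\|\mu_1-\mu_2\|_{s+1}+\|\bu_1-\bu_2\|_{s+1}\big).
\end{equation}
The values of \eqref{rhs} at levels $n\le m$ involve the numerical solution only at levels below $m$. Combining \eqref{tilde}, \eqref{start} and \eqref{taylor}, we first get
\[
[g_3]_2\le C([\psi]_2+\cE),\qquad[g_4]_0\le C([\bv]_1+[\psi]_2+\cE).
\]
By \eqref{epmu}, the errors of $\mu^n$ for $n<m$ and of $\bar\mu^n$ for $k\le n\le m$ are then bounded in $[\cdot]_{s+1}$ by $C([\psi]_{s+3}+\cE)$, for $s=0,1$. Hence \eqref{lip} and \eqref{defect} give
\begin{equation}\label{fbounds}
[\bff]_s\le C\big([\bv]_{s+1}+[\psi]_{s+3}+\cE\big)\quad(s=0,\sigma),\qquad[f]_0\le C\big([\bv]_1+[\psi]_2+\cE\big).
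\end{equation}

Let $Y$ be the sum of the left-hand sides of \eqref{st1} and \eqref{st2}; it is finite. Interpolation gives $[\bv]_1+[\psi]_3\le C\omega^{-1/4}Y$. Lemma \ref{lem:linear} and \eqref{fbounds} yield
\[
Y\le C\big(\omega^{-1/4}Y+\omega^{-1/2}Y+\cE\big).
\]
Fix $\omega\ge\omega_0$ so large that the terms with $Y$ can be absorbed, and require $\omega\tau\le1$. Removing the weights, we obtain
\begin{equation}\label{core}
\max_{n\le m}\big(\|\bv^n\|_1+\|\psi^n\|_2\big)+\Big(\tau\sum_{n\le m}\big(\|\bv^n\|_2^2+\|\psi^n\|_4^2\big)\Big)^{1/2}\le C_1\cE,
\end{equation}
with $C_1$ independent of $C_0$, $m$ and $\tau$.

\medskip\noindent\textbf{Step 3: completion of the induction.}
Since $\cE\le2\tau$, \eqref{core} gives $\|\bv^m\|_2+\|\psi^m\|_4\le4C_1\tau^{1/2}\le1$ for small $\tau$. In particular $\cD^m\le C$.

By \eqref{sch6}, $R^n$ is the minimum of $E(\phi^j,\bu^j)+\kappa_0$ over $k-1\le j\le n$. Since $r$ is nonincreasing, $r(t^n)$ is the minimum of $r(t^j)$ over the same indices. Therefore
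\begin{equation}\label{Rerr}
|R^n-r(t^n)|\le\max_{k-1\le j\le n}\big|E(\phi^j,\bu^j)-E(\phi(t^j),\bu(t^j))\big| .
\end{equation}
The energy is Lipschitz on bounded subsets of $H^1\times L^2$, and $r$ is Lipschitz in $t$. By \eqref{sch3}, \eqref{start}, \eqref{tilde}, \eqref{core} and \eqref{Rerr},
\[
\kappa_0|1-\xi^m|\le\big|E(\tilde\phi^m,\tilde\bu^m)+\kappa_0-r(t^m)\big|+|r(t^m)-r(t^{m-1})|+|r(t^{m-1})-R^{m-1}|+\tau\cD^m\le C_2\tau,
\]
with $C_2$ independent of $C_0$. Choose $C_0=\max\{1,C_2/\kappa_0\}$, and then choose $\tau_0$ to meet the smallness conditions above. This proves \eqref{hyp} for $n=m$.

Thus \eqref{tilde} and \eqref{core} hold up to $n=N$, and $\cE\le C\tau^k$ because $k'\ge k$. This gives the estimates for $e_\phi$ and $e_\bu$. Those for $e_\mu$, $e_p$ and $R^n$ follow from \eqref{epmu}, \eqref{lip} and \eqref{Rerr}. \qed

\begin{rem}
The computations in \cite{HS26} indicate that the usual third-order scheme is not unconditionally stable. Theorem \ref{thm:main} does not assert that it is. The theorem concerns smooth domains and small $\tau$, allows growth like $e^{\omega t}$, and involves no spatial discretization. Since $a_3=0$, the usual third-order scheme lies exactly on the threshold. Any $a>0$ moves it into case (i) of Lemma \ref{lem:symbol}.
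\end{rem}

\section{Sharpness of the threshold}

We now show that the full nonlinear scheme fails below the threshold, even at a steady state of minimal energy.

\begin{theorem}\label{thm:unstable}
Let $4\le k\le6$ and $0\le a<a_k$, and let $J\ge k+1$ be any integer. Consider the solution $\phi=1$, $\mu=0$, $\bu=0$, $p=0$ of \eqref{model}. There are a sequence $\tau\to0$ and smooth starting values with
\[
\phi^j=1,\qquad\mu^j=0,\qquad\|\bu^j\|_J+\|p^j\|_J+\|p_*^j\|_J\le\tau^J\qquad(0\le j<k),
\]
for which the solution of \eqref{filter}--\eqref{sch6} satisfies
\[
\|\nabla\bu^n\|\ge c\,\tau^{-1/4}\qquad\text{for some }n\le C|\log\tau| .
\]
These starting values satisfy \eqref{start}. In particular, the fourth- and fifth-order schemes of \cite{LZSL} are not convergent.
\end{theorem}

\begin{proof}
We construct a growing approximate mode and control the nonlinear terms by a bootstrap argument of the kind used by Guo and Strauss \cite{GuS95}.

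With these starting values, induction in \eqref{sch1} shows that $\tilde\phi^n=1$, and that $\phi^n$, $\tilde\mu^n$ and $\mu^n$ are constant in space. So $\cN$ reduces to $-\bu\cdot\nabla\bu$. By Proposition \ref{prop:energy}, $|\eta^n|\le C$. Put $\tn{\bv}=\tau^{-1}\|\bv\|+\|\bv\|_2$. Interpolation and \eqref{prod} give
\begin{equation}\label{quad}
\|\bv\|_1\le C\tau^{1/2}\tn{\bv},\qquad\|\bv\cdot\nabla\bv\|\le C\tau^{3/4}\tn{\bv}^2 .
\end{equation}

\medskip\noindent\textbf{Step 1: an upper bound for the growth.}
Let $\iota=1/(24J+24)$. By Lemma \ref{lem:symbol}(iii), there is a zero $(s_0,\zeta_0)$ of $\Phi$ with $s_0>0$ such that
\[
\rho:=1/|\zeta_0|>1,\qquad\rho_1:=\rho^{1+\iota}>1/r_* .
\]
On the disc $|\zeta|\le1/\rho_1$ we have $|\Phi|\ge c$, and $|z|\ge c/\tau$ in \eqref{param}. For small $\tau$, Lemma \ref{lem:res} applies there with $\varepsilon=0$. Cauchy's estimate for the Taylor coefficients of the solution operator shows that every solution of \eqref{lin1} that vanishes for $n<k$ satisfies
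\begin{equation}\label{growth}
\tn{\bv^n}\le C\sum_{j=k}^n\rho_1^{\,n-j}\|\bff^j\| .
\end{equation}

\medskip\noindent\textbf{Step 2: an approximate mode.}
Let $\ell=\ell_i\to\infty$ run through the eigenvalues of $L$, and take $\tau=1/(\nu s_0\ell^2)$. Define $z$ and $\beta$ by \eqref{param} with $\zeta=\zeta_0$, so that $\varphi(\ell)=0$. Put
\[
g=\ell^{-1/2}e_i,\qquad P=\cH g,\qquad\bV=-\beta A_z\nabla P .
\]
Then $|g|_{1/2}=1$ and $\int_\Gamma g=0$, so $c\le\|\nabla P\|\le C$. By Lemma \ref{lem:K}, $\cS\bV=\beta K_zg=g+\beta\cR_zg$. Hence
\begin{equation}\label{quasi}
\|\nabla(p_s(\bV)-P)\|\le C\tau^{1/6},
\end{equation}
and so $\|\bV\|_2\ge c$ for small $\tau$. We also have $\|P\|_{j+1}\le C_j\tau^{-j/2}$ for $j\ge0$. By \eqref{res} and elliptic regularity for $\Delta\bV=z\bV+\beta\nabla P$, it follows that $\|\bV\|_j\le C_j\tau^{1-j/2}$ for $j\ge0$. Since $\|\bV\|_2^2\le C\|\bV\|_1\|\bV\|_3$, we conclude that
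\begin{equation}\label{Vb}
\tn{\bV}\le C,\qquad\|\bV\|_1\ge c\tau^{1/2},\qquad\|\bV\|_J+\|P\|_J\le C\tau^{-J}.
\end{equation}

Let $\alpha=\tau^{2J+1}$. For a small $c_0\in(0,1]$ to be fixed, let $n_*$ be the largest $n$ with $\alpha\rho^n\le c_0\tau^{-3/4}$. Then $\rho^{n_*}\le\tau^{-2J-2}$. Thus $n_*\le C|\log\tau|$ and $(\rho_1/\rho)^{n_*}\le\tau^{-1/12}$. Define
\[
(\check\bu^n,\check p^n,\check p_*^n)=\alpha\Re\big[e^{i\theta}\zeta_0^{-n}(\bV,\nu P,\nu\beta P)\big],
\]
where $\theta\in\{0,\pi/2\}$ is chosen so that $\|\check\bu^{n_*}\|_1\ge\frac12\alpha\rho^{n_*}\|\bV\|_1$. For $n\ge k$ these sequences satisfy \eqref{filter2} and $D_k\check\bu^n-\nu\Delta\check\bu^n+\nabla\check p_*^n=0$. We take their first $k$ terms as starting values. By \eqref{Vb}, these obey the stated bound for small $\tau$.

\medskip\noindent\textbf{Step 3: the nonlinear solution follows the mode.}
Let $\bv^n=\tilde\bu^n-\check\bu^n$, which vanishes for $n<k$. We have $p_*-\check p_*=\cB(p-\check p)$. Hence $\bv$ solves \eqref{lin1} with
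\[
\bff^n=-\bar\bu^n\cdot\nabla\bar\bu^n-(\cB\mathbf d)^n,\qquad
\mathbf d^n=\nu\nabla p_s(\check\bu^n)-\nabla\check p^n-\cQ(\bu^n\cdot\nabla\bu^n)\qquad(n\ge k),
\]
and $\mathbf d^n=0$ for $n<k$. Let $n\le n_*$, and suppose that $\tn{\bv^j}\le\alpha\rho^j$ for $j<n$. By \eqref{quad}, \eqref{quasi} and \eqref{Vb},
\[
\|\bff^j\|\le C\big(\tau^{1/6}\alpha\rho^j+\tau^{3/4}\alpha^2\rho^{2j}\big)\qquad(k\le j\le n).
\]
Since $\rho<\rho_1<\rho^2$, \eqref{growth} gives
\begin{equation}\label{close}
\tn{\bv^n}\le C\big(\tau^{1/6}\alpha\rho_1^n+\tau^{3/4}\alpha^2\rho^{2n}\big)\le C\big(\tau^{1/12}+c_0\big)\alpha\rho^n,
\end{equation}
with $C$ independent of $c_0$. For small $c_0$ and $\tau$, induction shows that \eqref{close} holds for all $n\le n_*$. Decreasing $c_0$ if necessary, we obtain from \eqref{quad}, \eqref{Vb} and \eqref{close} that
\[
\|\tilde\bu^{n_*}\|_1\ge c\,\tau^{1/2}\alpha\rho^{n_*}\ge c\,\tau^{-1/4}.
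\]

It remains to see that the rescaling does not remove this error. For $n\le n_*$ we have $\tn{\tilde\bu^n}\le C\tau^{-3/4}$, and hence $E(\tilde\phi^{n_*},\tilde\bu^{n_*})+\tau\cD^{n_*}\le C\tau^{1/2}$. Moreover $\kappa_0\le R^{n_*-1}\le R^{k-1}=\kappa_0+o(1)$. Thus $\xi^{n_*}\to1$ and $\eta^{n_*}\to1$. The claim follows from Poincar\'e's inequality.
\end{proof}

\section{Schemes of arbitrary order}

The restriction $k\le6$ comes from the BDF formula, which is not zero-stable for $k>6$. It can be removed by treating the difference between BDF-$k$ and backward Euler in the same way as the pressure.

Let $k\ge2$. For $g=\tilde\phi$ and $g=\tilde\bu$, put $y^n=(D_k-D_1)g^n$ for $n\ge k$. Set $y_*^n=y^n$ for $k\le n<2k$, and for $n\ge2k$ compute $y_*^n$ from $y$ by the recursion \eqref{filter}. In \eqref{sch1} and \eqref{sch2}, make the replacement
\begin{equation}\label{newD}
D_kg^n\quad\longrightarrow\quad D_1g^n+y_*^n .
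\end{equation}
The scheme is now run for $n\ge2k$, from starting values at the levels $0\le j<2k$ and from $R^{2k-1}=E(\phi^{2k-1},\bu^{2k-1})+\kappa_0$. Since $y_*^n$ depends only on earlier levels, each step requires the same solves as the first-order scheme. Proposition \ref{prop:energy} holds with the same proof.

\begin{theorem}\label{thm:any}
For every $k\ge2$ there is $a_k^\sharp\in(0,1)$, depending only on $k$, with the following property. Let $a_k^\sharp<a<1$, and assume \eqref{reg} and \eqref{start} with $\sigma=0$, the latter for $0\le j<2k$. Then, for small $\tau$, the scheme with the replacement \eqref{newD} satisfies \eqref{main}, with $n$ ranging from $2k$ to $N$.
\end{theorem}

\begin{proof}
Define $\bv$ and $\psi$ as before, but equal to zero for $n<2k$. Let $g(t)$ be $\phi(t)$ or $\bu(t)$. For $n\ge k$ put $Y^n=(D_k-D_1)g(t^n)$ and $e_y^n=y^n-Y^n$, and set $e_y^n=0$ for $n<k$. As in \eqref{pstar},
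\[
y_*^n-Y^n=(\cB e_y)^n-\big((1-aS)^{-k}h\big)^n .
\]
Here $h^n=(1-S)^kY^n$ for $n\ge2k$, and $\|h^n\|\le C\tau^{k-1/2}$ for $n<2k$. The operator $D_k-D_1$ contains the factor $\tau^{-1}(1-S)$. So \eqref{taylor}, with $k+1$ in place of $k$, gives $[h]_0\le C\tau^k$. Also $D_1g(t^n)+Y^n=D_kg(t^n)$.

The errors therefore satisfy \eqref{lin1}, \eqref{lin2}, \eqref{rhs} and \eqref{defect} for $n\ge2k$, with $D_k$ in \eqref{lin1} and \eqref{lin2} replaced by $D_1+\cB(D_k-D_1)=\tau^{-1}\delta^\sharp(S)$, where
\[
\delta^\sharp(\zeta)=(1-\zeta)\Big(1+\big(1-w^k\big)\sum_{j=2}^k\frac{(1-\zeta)^{j-1}}j\Big).
\]
This function is analytic near the closed unit disc, and $\delta^\sharp(0)=1$. The remaining arguments of Section 4 use only \eqref{bdf} and Lemma \ref{lem:symbol}(i). It suffices to verify these two properties for $\delta^\sharp$.

On the disc, $|w|\le2$ and $|(1-w)(1-\zeta)|=(1-a)|\zeta w|\le2(1-a)$. Hence
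\[
\delta^\sharp(\zeta)=(1-\zeta)\big(1+O(1-a)\big)\qquad(a\to1),
\]
uniformly in $\zeta$. This gives \eqref{bdf}. It also shows that $Z=(1+s\delta^\sharp)^{1/2}$ satisfies $|Z|\ge1-o(1)$ and $|\arg Z|\le\pi/3$, uniformly in $s\ge0$, for $a$ close to $1$.

If $w=0$ or $|\arg w|\le\pi/(2k)$, then $|Z+w^k|\ge\Re Z\ge|Z|/2$. Otherwise \eqref{mobius} gives
\[
|w|^k\le\Big(\frac2{1+a}\cos\frac\pi{2k}\Big)^k .
\]
As $a\to1$, the right-hand side tends to a number less than one, so again $|Z+w^k|\ge c|Z|$. In both cases $|\Phi|\ge c$.
\end{proof}

\section{Concluding remarks}

For $k\le6$ and smooth domains, Theorems \ref{thm:main} and \ref{thm:unstable} decide the convergence of the consistent splitting GSAV schemes for every $a\in[0,1)$. The original schemes converge with their formal order exactly when $k\le3$. For $k=4,5,6$, the single choice $a=3/4$ restores order $k$ without an additional solve. The schemes that fail still satisfy Proposition \ref{prop:energy}, so energy stability alone does not detect the failure.

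Our results concern time discretization with a constant step, and the smoothness of the boundary is essential to the proof of Lemma \ref{lem:K}. We make no claim for domains with corners. Theorem \ref{thm:unstable} perturbs the starting values, by less than any prescribed power of $\tau$; it does not address exact starting values. Finally, the bound on the predictor error in \eqref{pstar} grows like $(1-a)^{-k}$, so Theorem \ref{thm:any} for large $k$ is mainly of theoretical interest.

\begin{thebibliography}{99}
\small
\bibitem{DWWW17} A.~E. Diegel, C.~Wang, X.~Wang and S.~M. Wise, \emph{Convergence analysis and error estimates for a second order accurate finite element method for the Cahn--Hilliard--Navier--Stokes system}, Numer. Math., 137 (2017), pp.~495--534.

\bibitem{GS03} J.-L. Guermond and J.~Shen, \emph{A new class of truly consistent splitting schemes for incompressible flows}, J. Comput. Phys., 192 (2003), pp.~262--276.

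\bibitem{GuS95} Y.~Guo and W.~A. Strauss, \emph{Instability of periodic BGK equilibria}, Comm. Pure Appl. Math., 48 (1995), pp.~861--894.

\bibitem{HW96} E.~Hairer and G.~Wanner, \emph{Solving Ordinary Differential Equations II}, 2nd ed., Springer, 1996.

\bibitem{HS22} F.~Huang and J.~Shen, \emph{A new class of implicit-explicit BDF$k$ SAV schemes for general dissipative systems and their error analysis}, Comput. Methods Appl. Mech. Engrg., 392 (2022), 114718.

\bibitem{HS23} F.~Huang and J.~Shen, \emph{Stability and error analysis of a second-order consistent splitting scheme for the Navier--Stokes equations}, SIAM J. Numer. Anal., 61 (2023), pp.~2408--2433.

\bibitem{HS26} F.~Huang and J.~Shen, \emph{Stability and error analysis of a new class of higher-order consistent splitting schemes for the Navier--Stokes equations}, Math. Comp., 95 (2026); arXiv:2507.01296.

\bibitem{JL04} H.~Johnston and J.-G. Liu, \emph{Accurate, stable and efficient Navier--Stokes solvers based on explicit treatment of the pressure term}, J. Comput. Phys., 199 (2004), pp.~221--259.

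\bibitem{KIO91} G.~E. Karniadakis, M.~Israeli and S.~A. Orszag, \emph{High-order splitting methods for the incompressible Navier--Stokes equations}, J. Comput. Phys., 97 (1991), pp.~414--443.

\bibitem{KLL16} B.~Kov\'acs, B.~Li and C.~Lubich, \emph{A-stable time discretizations preserve maximal parabolic regularity}, SIAM J. Numer. Anal., 54 (2016), pp.~3600--3624.

\bibitem{KFL25} B.~Kuang, H.~Fu and X.~Li, \emph{Error estimates of linear decoupled structure-preserving incremental viscosity splitting methods for the Cahn--Hilliard--Navier--Stokes system}, arXiv:2508.01141.

\bibitem{LS22} X.~Li and J.~Shen, \emph{On fully decoupled MSAV schemes for the Cahn--Hilliard--Navier--Stokes model of two-phase incompressible flows}, Math. Models Methods Appl. Sci., 32 (2022), pp.~457--495.

\bibitem{LZSL} X.~Li, N.~Zheng, J.~Shen and Z.~Liu, \emph{Global error estimates of high-order fully decoupled schemes for the Cahn--Hilliard--Navier--Stokes model of two-phase incompressible flows}, arXiv:2311.05162.

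\bibitem{LLP07} J.-G. Liu, J.~Liu and R.~L. Pego, \emph{Stability and convergence of efficient Navier--Stokes solvers via a commutator estimate}, Comm. Pure Appl. Math., 60 (2007), pp.~1443--1487.

\bibitem{LLP10} J.-G. Liu, J.~Liu and R.~L. Pego, \emph{Stable and accurate pressure approximation for unsteady incompressible viscous flow}, J. Comput. Phys., 229 (2010), pp.~3428--3453.

\bibitem{Lub91} C.~Lubich, \emph{On the convergence of multistep methods for nonlinear stiff differential equations}, Numer. Math., 58 (1991), pp.~839--853.

\bibitem{OID86} S.~A. Orszag, M.~Israeli and M.~O. Deville, \emph{Boundary conditions for incompressible flows}, J. Sci. Comput., 1 (1986), pp.~75--111.

\bibitem{RSSZ17} R.~R. Rosales, B.~Seibold, D.~Shirokoff and D.~Zhou, \emph{Unconditional stability for multistep ImEx schemes: theory}, SIAM J. Numer. Anal., 55 (2017), pp.~2336--2360.

\bibitem{SSZ19} B.~Seibold, D.~Shirokoff and D.~Zhou, \emph{Unconditional stability for multistep ImEx schemes: practice}, J. Comput. Phys., 376 (2019), pp.~295--321.

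\bibitem{SMW26} Z.~Si, Y.~Ma and Y.~Wang, \emph{A new second-order consistent splitting scheme for the natural convection equations}, arXiv:2609.28961.

\bibitem{Tay11} M.~E. Taylor, \emph{Partial Differential Equations II}, 2nd ed., Springer, 2011.
\end{thebibliography}

\end{document}
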